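# Capacity scaling laws in multicell wireless networks: A proof without extreme value theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the sum rate of a multicell downlink under joint power control and user scheduling, as the number $U$ of users per cell grows. Gesbert and Kountouris showed that the optimal rate, its interference-free upper bound and its full-interference lower bound obey one scaling law. The law is $\log\log U$ when the users have equal path loss, and $\frac{\epsilon}{2}\log U$ when they are spread over a disk with path loss exponent $\epsilon$. Their proof uses separate extreme value results for the two scenarios. We derive both laws, and the accompanying SINR laws, from one elementary lemma on variables with exponential tails. It is applied to the SINR in the first scenario and to the rate in the second. The SINR distribution is never computed, and the mean capacity is obtained up to additive errors $o(1)$ and $O(1)$ respectively.

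## I. Introduction

When neighboring cells share a band, the best choice of user and power in one cell depends on the choices made in all the others. Exact optimization then calls for a central controller that knows every channel. Gesbert and Kountouris [1] found that, with many users per cell, such coordination brings nothing at first order. Each access point (AP) may transmit at full power to its user with the best signal to interference plus noise ratio (SINR), and the capacity grows as if interference were absent.

The proof in [1] follows two separate routes. For *symmetric* networks, where the users of a cell have equal path loss, it computes an SINR distribution and imports the random beamforming analysis of Sharif and Hassibi [2]. For *non-symmetric* networks, it combines regular variation, Breiman's theorem on products [3] and Gnedenko's limit theorem. This produces a limit in distribution, and a further argument is needed to reach expectations and almost sure limits.

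The later treatments known to us keep these tools. De Kerret and Gesbert [4] show that the mean rate gap between the two bounds vanishes in symmetric networks, and they give its speed of decay, which we do not pursue. In non-symmetric networks they bound the gap by scheduling on the direct gain, but take the growth law from the limit distribution in [1]. Aggarwal, Koksal and Schniter [5] give non-asymptotic bounds and evaluate them by extreme value theory for a truncated path loss. Recently, Murin, Ercan and Farsad [6] obtained a related logarithmic law for heavy-tailed fading, using the theorems of Breiman and Gnedenko followed by uniform integrability.

In this paper we observe that the two scenarios pose the same problem. If a user is uniform in a disk of radius $R$, at distance $d$ from the center, then $\log(R^2/d^2)$ is exponential with mean one, exactly like a Rayleigh power gain. Thus the *rate* of a user in the non-symmetric network has the same kind of tail as the *SINR* of a user in the symmetric one. Moreover, an exponential tail need only be known up to a constant factor, because such a factor shifts the maximum by a constant. Interference can therefore be handled by keeping one favorable event of positive probability.

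The proof consists of one lemma and four short tail estimates. From outside it uses only the union bound, Jensen's inequality and the first Borel–Cantelli lemma. Several of its ingredients are familiar:

- The capacity bounds and the cell-edge bound on interference come from [1].
- Bounding a mean rate by a threshold from below and by Jensen's inequality from above appears in [5, Theorem 2]. Thresholds with a $\log\log U$ margin appear in [2].
- Requiring both a strong direct link and weak interference is the selection rule of Shin, Park and Jung [7] for the uplink.
- Conditioning on the lighter-tailed factor of a product is the idea behind [3].

Our contribution is the reduction of both scenarios to a single finite-$U$ estimate, which removes the limit theorems.

## II. Network model and resource allocation

We use the model of [1]. There is a fixed number $N$ of cells, each with one AP and $U$ users. The power gain from AP $i$ to user $u_n$ of cell $n$ is $G_{u_n,i}$, and the noise power is $\sigma^2>0$. Logarithms are natural.

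In a given slot, AP $n$ serves one user $u_n$ with a power $P_n\in[0,P_{\max}]$. With interference treated as noise, the network capacity is

$$
\mathcal C^*=\max_{(u_n),\,(P_n)}\ \frac1N\sum_{n=1}^N\log\Big(1+\frac{G_{u_n,n}P_n}{\sigma^2+\sum_{i\ne n}G_{u_n,i}P_i}\Big).
$$

## III. Network capacity: Bounds and channel models

### A. Upper and lower bounds

The SNR and the full-power SINR of user $u_n$ are

$$
X_{u_n}=\frac{G_{u_n,n}P_{\max}}{\sigma^2},\qquad
S_{u_n}=\frac{G_{u_n,n}P_{\max}}{\sigma^2+\sum_{i\ne n}G_{u_n,i}P_{\max}}.
$$

Let $\Gamma_n^{ub}=\max_{u_n\le U}X_{u_n}$ and $\Gamma_n^{lb}=\max_{u_n\le U}S_{u_n}$. No allocation gives cell $n$ an SINR above $\Gamma_n^{ub}$. When all APs use full power, every cell can attain its $\Gamma_n^{lb}$ simultaneously, by a local choice of user. Hence $\Gamma_n^{lb}\le\Gamma_n^{ub}$ and

$$
\mathcal C^{lb}:=\frac1N\sum_n\log(1+\Gamma_n^{lb})\ \le\ \mathcal C^*\ \le\ \frac1N\sum_n\log(1+\Gamma_n^{ub})=:\mathcal C^{ub}. \tag{1}
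$$

### B. Channel models

The gains are $G_{u_n,i}=\beta d_{u_n,i}^{-\epsilon}|h_{u_n,i}|^2$, where $\beta,\epsilon>0$ and $d_{u_n,i}$ is the distance from the user to AP $i$. The fading powers $|h_{u_n,i}|^2$ are i.i.d. exponential with mean one, and independent of the positions. Positions are i.i.d. within each cell, and $d_{u_n,i}\ge R$ for $i\neq n$. There are two scenarios.

- **Symmetric network.** The users of cell $n$ lie on a circle around their AP. They share a mean SNR $\rho_n>0$, which may depend on the cell.
- **Non-symmetric network.** The users are uniform in the disk of radius $R$ around their AP.

For almost sure (a.s.) statements, each cell has an infinite sequence of users, of which the first $U$ are present. These statements imply convergence in probability however the networks of different sizes are coupled.

Consider one user of cell $n$, and drop its index from $X$ and $S$. Put

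$$
d=d_{u_n,n},\qquad H=|h_{u_n,n}|^2,\qquad \rho=\frac{P_{\max}\beta R^{-\epsilon}}{\sigma^2},\qquad J=\rho\sum_{i\ne n}|h_{u_n,i}|^2 .
$$

The variables $d$, $H$ and $J$ are independent. Since no interfering AP is closer than $R$,

$$
S\ \ge\ \frac{X}{1+J}. \tag{2}
$$

Also, $\Pr(J\le\delta)>0$ for every $\delta>0$, because it suffices that each interfering fading power be at most $\delta/(\rho N)$.

## IV. Network capacity: Scaling laws

Throughout this section, $\Gamma_n$ stands for either of $\Gamma_n^{lb}$ and $\Gamma_n^{ub}$, and $\mathcal C$ stands for any of $\mathcal C^{lb}$, $\mathcal C^*$ and $\mathcal C^{ub}$.

### A. Maxima of variables with exponential tails

**Lemma 1.** *Let $M_U$ be the maximum of the first $U$ terms of a sequence of independent copies of a variable $Z\ge0$, and let $c>0$. The following hold for all $U\ge1$ and $s\ge0$.*

*(a) If $\Pr(Z>t)\le ce^{-t}$ for all $t\ge0$, then*

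$$
\Pr(M_U>\log U+s)\le ce^{-s},\qquad \mathbb E M_U\le\log U+c,\qquad \limsup_{U\to\infty}\frac{M_U}{\log U}\le1\ \text{ a.s.}
$$

*(b) If $\Pr(Z>t)\ge e^{-t}/c$ for all $t\ge0$, then*

$$
\Pr(M_U<\log U-s)\le ce^{-s},\qquad \mathbb E M_U\ge\log U-c,\qquad \liminf_{U\to\infty}\frac{M_U}{\log U}\ge1\ \text{ a.s.}
$$

**Proof:** The probability bound in (a) is the union bound. In (b), the event is empty if $s>\log U$. Otherwise $q=\Pr(Z>\log U-s)\ge e^s/(cU)$, and the event has probability at most

$$
(1-q)^U\le e^{-qU}\le \frac1{qU}\le ce^{-s}.
$$

Integrating over $s\ge0$ gives $\mathbb E(M_U-\log U)^+\le c$ in (a) and $\mathbb E(\log U-M_U)^+\le c$ in (b). These imply the bounds on the mean.

Finally, take $U=2^k$ and $s=\sqrt k$. The probability bounds are summable in $k$, so Borel–Cantelli gives the a.s. claims along powers of two. They extend to all $U$ because $M_U$ is nondecreasing and $\log 2^{k+1}/\log 2^k\to1$. ∎

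### B. Capacity scaling in the symmetric network

Here the exponential variable is the fading power $H$, and we apply the lemma to the SINR.

**Theorem 1.** *In the symmetric network, as $U\to\infty$,*

$$
\frac{\Gamma_n}{\rho_n\log U}\to1\ \text{ a.s.},\qquad\quad
\mathbb E\,\mathcal C=\log\log U+\frac1N\sum_{n=1}^N\log\rho_n+o(1).
$$

*In particular, $\mathbb E\,\mathcal C/\log\log U\to1$.*

**Proof:** *1) Interference-free case.* Lemma 1(a) applies to $Z=X/\rho_n=H$ with $c=1$. It gives $\limsup\Gamma_n^{ub}/\log U\le\rho_n$ a.s. Together with Jensen's inequality, it also gives

$$
\mathbb E\log(1+\Gamma_n^{ub})\le\log\big(1+\rho_n(\log U+1)\big)=\log(\rho_n\log U)+o(1).
$$

*2) Full-interference case.* Fix $\delta>0$ and put $\theta=\rho_n/(1+\delta)$. By (2), we have $S\ge\theta H$ on the event $\{J\le\delta\}$. This event is independent of $H$, so

$$
\Pr(S/\theta>t)\ge\Pr(J\le\delta)\,e^{-t}\qquad(t\ge0).
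$$

Lemma 1(b) thus applies to $Z=S/\theta$ with $c=1/\Pr(J\le\delta)$. It gives $\liminf\Gamma_n^{lb}/\log U\ge\theta$ a.s. Taking $s=\log\log U$ for $U\ge3$, and using that rates are nonnegative, we also get

$$
\mathbb E\log(1+\Gamma_n^{lb})\ge\Big(1-\frac{c}{\log U}\Big)\log\big(1+\theta(\log U-\log\log U)\big)=\log(\theta\log U)+o(1).
$$

Let $U\to\infty$, and then let $\delta\to0$ along a sequence. Since $\theta\to\rho_n$, the bounds of the two cases meet, and (1) completes the proof. ∎

This contains Lemmas 1–2 and Theorems 1–3 of [1]. It also shows why interference is harmless. A fixed fraction of the users see almost none of it, and a fixed fraction of $U$ users offers the same first-order diversity as the whole population.

### C. Capacity scaling in the non-symmetric network

Here the exponential variable comes from the user's position, and we apply the lemma to the rate. Put $a=\epsilon/2$ and $T=\log(R^2/d^2)\ge0$. The event $\{T>t\}$ says that the user lies in a central disk covering a fraction $e^{-t}$ of the cell. Therefore

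$$
\Pr(T>t)=e^{-t}\quad(t\ge0),\qquad\qquad X=\rho He^{aT}, \tag{3}
$$

and $T$ is independent of $(H,J)$. Define

$$
c_1=\mathbb E\big[(1+\rho H)^{1/a}\big],\qquad c_2=\frac1{\Pr(\rho H\ge1+J)}.
$$

The first constant is finite because $H$ has all moments. The second is finite because $H$ is unbounded and independent of $J$.

**Theorem 2.** *In the non-symmetric network, for every $U\ge1$,*

$$
\frac\epsilon2(\log U-c_2)\ \le\ \mathbb E\,\mathcal C\ \le\ \frac\epsilon2(\log U+c_1). \tag{4}
$$

*As $U\to\infty$, both $\mathbb E\,\mathcal C/(\frac\epsilon2\log U)\to1$ and $\mathcal C/(\frac\epsilon2\log U)\to1$ a.s. Moreover, $\Gamma_n$ scales as $U^{\epsilon/2}$, in the sense that*

$$
\Pr\big(w(U)\le\Gamma_n\le v(U)\big)\to1\quad\text{whenever}\quad \frac{w(U)}{U^{\epsilon/2}}\to0\ \text{ and }\ \frac{v(U)}{U^{\epsilon/2}}\to\infty. \tag{5}
$$

**Proof:** *1) Interference-free case.* By (3), $1+X\le(1+\rho H)e^{aT}$. The bound $\Pr(T>x)\le e^{-x}$ holds for every real $x$, so conditioning on $H$ gives

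$$
\Pr\Big(\tfrac1a\log(1+X)>t\Big)\le\Pr\Big(T>t-\tfrac1a\log(1+\rho H)\Big)\le c_1e^{-t}.
$$

Lemma 1(a) thus applies, with $M_U=\frac1a\log(1+\Gamma_n^{ub})$ and $c=c_1$.

*2) Full-interference case.* By (2) and (3), we have $S\ge e^{aT}$ on the event $\{\rho H\ge1+J\}$. This event is independent of $T$, so for $t\ge0$,

$$
\Pr\Big(\tfrac1a\log(1+S)>t\Big)\ge\Pr(\rho H\ge1+J)\,\Pr(T>t)=e^{-t}/c_2.
$$

Lemma 1(b) thus applies, with $M_U=\frac1a\log(1+\Gamma_n^{lb})$ and $c=c_2$.

Through (1), the lemma's bounds on the mean give (4), and its a.s. bounds give the a.s. limit. Its probability bounds say that, with probability at least $1-(c_1+c_2)e^{-s}$,

$$
e^{-as}U^a\ \le\ 1+\Gamma_n^{lb}\ \le\ 1+\Gamma_n^{ub}\ \le\ e^{as}U^a .
$$

For fixed $s$ and large $U$, this implies the event in (5). Letting $s\to\infty$ proves (5). ∎

This contains Theorems 5–7 of [1], together with the laws for $\mathcal C^{lb}$ and $\mathcal C^*$ stated after them. By (4), the distributed full-power scheduler stays within a constant of the optimal mean capacity for every population size.

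### D. Discussion on channel models and limit distributions

The proofs of the scaling laws are now complete. The same estimates also cover three side statements of [1].

*Other fading laws.* With other constants in (4), Theorem 2 holds for any i.i.d. fading with $0<\mathbb E H^{1/a}<\infty$, such as Rice or Nakagami. The first case is unchanged. In the second, choose $\eta\in(0,1]$ with $\Pr(\rho H\ge\eta(1+J))>0$, and apply Lemma 1(b) to $Z=\frac1a\log(1+S/\eta)$. Since $\log(1+S)\ge aZ+\log\eta$, only an additive constant is lost.

*Exclusion area around the AP.* Let the users be uniform in an annulus $r\le d\le R$ with $0<r<R$, under Rayleigh fading. An eventual $\log\log U$ law is suggested and simulated in [1]; see [5] for the related truncated model. In fact Theorem 1 holds as stated, with $\rho_n$ the mean SNR at distance $r$. The first case needs only $X\le\rho_nH$. In the second, use the event $\{J\le\delta,\ (d/r)^\epsilon\le1+\delta\}$, which has positive probability and is independent of $H$, and take $\theta=\rho_n/(1+\delta)^2$.

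*Limit distribution.* We did not need the Fréchet limit of [1, Lemma 5], but it follows directly from (3). Let $Y\ge0$ be independent of $T$, with $m=\mathbb E Y^{1/a}\in(0,\infty)$. For $x>0$, monotone convergence gives

$$
U\Pr\big(Ye^{aT}>(Ux)^a\big)=\mathbb E\min\big(U,\ Y^{1/a}/x\big)\ \to\ m/x .
$$

Hence the maximum of $U$ independent copies of $Ye^{aT}$ is at most $(Ux)^a$ with probability tending to $e^{-m/x}$.

## V. Conclusions

Both capacity laws of [1] express the fact that the largest of $U$ independent exponential variables is close to $\log U$. In a symmetric network this variable measures the SINR, and capacity grows as $\log\log U$. In a non-symmetric network it measures the rate in units of $\epsilon/2$, and capacity grows as $\frac\epsilon2\log U$. In both cases, interference is accounted for by a constant factor in a one-user tail bound, which leaves the scaling unchanged.
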